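\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title[Anticode weights in F\"uredi's inequality]
{Anticode Weights and Extremal Systems in F\"uredi's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D05; Secondary 15A75, 94B65}
\keywords{Bollob\'as set-pairs inequality, F\"uredi's conjecture,
code--anticode bound, Steiner systems, exterior algebra}

\begin{document}

\begin{abstract}
We strengthen the inequality of Huang and Wang for pairs of sets or subspaces
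whose diagonal intersections have size at most $t$ and whose cross-intersections
have size greater than $t+s$. The weight of each pair can be raised to the
density of a largest anticode with that pair's own parameters. We prove this for
all sizes when $s\le1$, and for every $s$ once the pairs are large in terms of
$s$. For all parameters we prove a nonlinear inequality that is strictly stronger
than the Huang--Wang inequality on every nonuniform system, including the case
$s=0$ of F\"uredi's conjecture. We also determine the extremal set systems for
their inequality: apart from a family with two pairs, they are the Steiner
systems with a common kernel added. The proofs rest on a descent principle for
nested subspaces of exterior powers.
\end{abstract}

\maketitle

\section{Introduction}

F\"uredi~\cite{Furedi} conjectured that the weighted set-pairs inequality of
Bollob\'as~\cite{Bollobas} survives when disjointness is replaced by an
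intersection threshold $t$. Heged\"us~\cite{Heg} confirmed this for pairs of
constant total size. Huang and Wang~\cite{HW} recently proved the full
conjecture, for subspaces as well as sets, with larger weights when the
cross-intersections exceed the threshold by more than $s$. We enlarge their
weights further and describe the cases of equality.

For integers $a,b>s\ge q\ge0$, put
\[
 H_q(a,b)=\sum_{\ell\ge0}\binom a{s-q-\ell}\binom b{q-\ell},
 \qquad
 w_q(a,b)=\frac{H_q(a,b)}{\binom{a+b}{a-s+2q}},
 \qquad
 w(a,b)=\max_{0\le q\le s}w_q(a,b).
\]
In particular $w_0(a,b)=\binom{b+s}s/\binom{a+b}a$ and
$w_s(a,b)=\binom{a+s}s/\binom{a+b}a$.

\begin{maintheorem}
Let $t,s\ge0$ and $m\ge2$. Let $(A_i,B_i)$, $1\le i\le m$, be pairs of finite
sets, or pairs of subspaces of a finite-dimensional space over any field. Write
$|\cdot|$ for cardinality or dimension, and suppose that
\[
 |A_i\cap B_i|\le t,\qquad |A_i\cap B_j|>t+s\quad(i\ne j).
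\]
Put $\alpha_i=|A_i|-t$, $\beta_i=|B_i|-t$ and $n_i=\alpha_i+\beta_i$.

\begin{enumerate}
\item[\textup{(A)}] There is a number $n_0(s)$, depending only on $s$ and equal
to $0$ for $s\le1$, such that if $n_i\ge n_0(s)$ for all $i$, then
\begin{equation}\label{eq:A}
 \sum_{i=1}^m w(\alpha_i,\beta_i)\le1.
\end{equation}

\item[\textup{(B)}] Let $0\le q\le s$ and $k_i=\alpha_i-s+2q$. Whatever the
sizes, there are $u_0,u_1,u_2\ge0$ with $u_0+u_1+u_2=1$ such that
\begin{equation}\label{eq:B}
 \sum_{i=1}^m w_q(\alpha_i,\beta_i)\max_{0\le x\le2}\frac{u_x}{P_{i,x}}\le1,
 \qquad\text{where}\quad
 P_{i,x}=\frac{\binom2x\binom{n_i-2}{k_i-x}}{\binom{n_i}{k_i}}.
\end{equation}
Here $0/0=0$ and $u/0=\infty$ for $u>0$.

\item[\textup{(C)}] Suppose that $\sum_iw_q(\alpha_i,\beta_i)=1$ for some $q$,
or that equality holds in \textup{(A)}. Then $(\alpha_i,\beta_i)$ does not
depend on $i$. If $m=2$, then $\alpha_i=\beta_i=s+1$ and
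$(A_2,B_2)=(B_1,A_1)$. If $m\ge3$, then there are $T$ and $L$ with $|T|=t$ such
that, for every $i$, the intersection of $A_i$ and $B_i$ is $T$ and their union
\textup(for subspaces, their sum\textup) is $L$.
\end{enumerate}
\end{maintheorem}

The Main Theorem of~\cite{HW} is the case $q=0$ of
\begin{equation}\label{eq:HW}
 \sum_{i=1}^m w_q(\alpha_i,\beta_i)\le1,
\end{equation}
and the other values of $q$ are covered by \cite[Corollary~5.3]{HW}. There one
value of $q$ must serve the whole family. Part~(A) lets each pair use its best
value. For $s=1$ it says, with no restriction on the sizes, that
\[
 \sum_{i=1}^m\frac{\max(\alpha_i,\beta_i)+1}{\binom{n_i}{\alpha_i}}\le1,
\]
whereas the Main Theorem of~\cite{HW} has the numerator $\beta_i+1$. For
$s\ge1$ the ratio $w/w_0$ is unbounded, while $w$ is within a factor $4^ss!$ of
the largest possible weight for all sizes (Section~\ref{sec:optimal}). We have
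not been able to remove the size condition in~(A) for $s\ge2$.

Part~(B) contains~\eqref{eq:HW}, because $u$ and $P_i$ are probability vectors
and so each maximum is at least $1$. It is strictly stronger unless all the
pairs have the same sizes. Part~(C) settles the equality problem raised in
\cite[Section~5.2]{HW}: for $m\ge3$, the extremal set systems for $q=0$ are
exactly the systems constructed there from Steiner systems.

By the complete intersection theorem of Ahlswede and Khachatrian~\cite{AK},
$w(a,b)$ is the largest density of an $(a-s)$-intersecting family of $a$-subsets
of an $(a+b)$-set. Thus~\eqref{eq:A} is a nonuniform form of Delsarte's
code--anticode bound~\cite{Delsarte} for constant weight codes, with no common
ground set. For complementary pairs in one ground set, LYM-type inequalities with
a gap were studied by Zhang and Xia~\cite{ZX}. Nonlinear sharpenings of the LYM
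inequality for antichains are due to Erd\H os, Frankl, Kleitman, Saks and
Sz\'ekely~\cite{EFKSS} and to Bey~\cite{Bey}; part~(B) is modelled on the former.
For sets with $t=s=0$, part~(C) goes back to Bollob\'as~\cite{Bollobas}.
Results under skew hypotheses can be found in \cite{Furedi,Zhu,SW,WLLF}.

The exterior-algebra method is due to Lov\'asz~\cite{Lovasz}, and the use of a
general section to F\"uredi~\cite{Furedi}. Generic projections and contractions
were applied to weighted inequalities by Scott and Wilmer~\cite{SW}. From Huang
and Wang we take basis exchange, the splitting of an ideal into a projection and
a colon, and the idea of confining an ideal between two ideals attached to the
pairs. Our main new step is that, for a generic projection, one may keep either
half of the splitting independently in each degree, and may do so for all $q$ at
once.

Section~\ref{sec:prelim} collects the algebraic preliminaries, and
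Section~\ref{sec:descent} proves the descent principle. Parts~(A) and~(B) are
proved in Section~\ref{sec:main}. Section~\ref{sec:equality} proves~(C) and
discusses optimality.

\section{Exterior algebra preliminaries}\label{sec:prelim}

Replacing sets by coordinate subspaces and extending scalars, we may assume that
we have subspaces of a space $V$ over an infinite field $\F$. For a finite family
$\mathcal S$ of subspaces and $t\le\dim V$, there is a subspace $W$ of
codimension $t$ with
\begin{equation}\label{eq:section}
 \dim(W\cap S)=\max\{\dim S-t,0\}\qquad(S\in\mathcal S);
\end{equation}
see \cite[Lemma~26.14]{FT}. Apply this to all $A_i$, $B_i$ and $A_i\cap B_j$.
The pairs $(A_i\cap W,B_i\cap W)$ have dimensions $\alpha_i,\beta_i>s$ and
satisfy the hypotheses with $t=0$. Until Section~\ref{sec:equality} we therefore
assume $t=0$. We write
\[
 L_i=A_i\oplus B_i,\quad k_{i,q}=\alpha_i-s+2q,\quad
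 H_{i,q}=H_q(\alpha_i,\beta_i),\quad w_{i,q}=w_q(\alpha_i,\beta_i).
\]
Note that $0<k_{i,q}<n_i$. Exterior powers and binomial coefficients are zero
outside their usual range.

For a subspace $X\subseteq\Lambda^kV$, let $\partial X\subseteq\Lambda^{k-1}V$ be
spanned by the contractions of elements of $X$ with elements of $V^*$. Given
$V=W\oplus\F e$, let $\pi$ denote the projection onto $W$ and the induced map of
exterior algebras. Put
\[
 X^0=\pi X\subseteq\Lambda^kW,\qquad
 X^1=\{y\in\Lambda^{k-1}W:e\wedge y\in X\}.
\]

\begin{lemma}\label{lem:split}
For $\eps\in\{0,1\}$ the following hold.
\begin{enumerate}
\item[\textup{(i)}] $\dim X=\dim X^0+\dim X^1$.
\item[\textup{(ii)}] $W\wedge X^\eps\subseteq(V\wedge X)^\eps$ and
$\partial(X^\eps)\subseteq(\partial X)^\eps$.
\item[\textup{(iii)}] $X^0\subseteq(V\wedge X)^1$ and
$X^1\subseteq(\partial X)^0$.
\item[\textup{(iv)}] For all $e$ in a nonempty Zariski open subset of $V$, we
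have $W\wedge X^1\subseteq X^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\pi|_X$ is $e\wedge X^1$, which gives (i). Multiplication by a
vector of $W$, and contraction with a functional vanishing on $e$, commute up to
sign with $\pi$ and with multiplication by $e$. This gives (ii). For (iii),
multiply by $e$, or contract with the functional that kills $W$ and sends $e$
to~$1$.

For (iv) we use a standard property of spaces of matrices, going back to
Flanders~\cite{Flanders}. Let $T_e:\Lambda^{k-1}V\to\Lambda^kV/X$ be
multiplication by $e$, and take $e$ for which its rank $\rho$ is maximal. Choose
$y_1,\dots,y_\rho$ with independent images. Let $y\in X^1\subseteq\ker T_e$ and
$f\in W$. If $T_fy\notin\operatorname{im}T_e$, then
\[
 T_{e+zf}y_1,\ \dots,\ T_{e+zf}y_\rho,\ T_fy
\]
are independent for $z=0$, and hence for some $z\ne0$. They all lie in the image
of $T_{e+zf}$, contrary to maximality. So
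$f\wedge y\in X+e\wedge\Lambda^{k-1}V$, and applying $\pi$ gives
$f\wedge y\in X^0$.
\end{proof}

For a subspace $S\subseteq V$, let $(S)^g$ be the $g$th power of the ideal
generated by $S$. In a basis extending a basis of $S$, it is spanned by the
monomials with at least $g$ factors from $S$. Fix bases of $A_i$ and $B_i$. Let
$U_{i,q}\subseteq\Lambda^{k_{i,q}}L_i$ be spanned by the monomials with at most
$q$ factors from $B_i$, equivalently with at least $\alpha_i-s+q$ factors from
$A_i$. These monomials correspond to the basis exchanges of~\cite{HW}, and
$\dim U_{i,q}=H_{i,q}$. Define the ideals
\[
 I_{i,q}=(A_i)^{\alpha_i-s+q}\cap(L_i)^{k_{i,q}+1},\qquad
 D_{i,q}=(B_i)^{q+1}+(L_i)^{k_{i,q}+1}.
\]

\begin{lemma}\label{lem:ideals}
These spaces have the following properties.
\begin{enumerate}
\item[\textup{(i)}] $L_i\wedge U_{i,q}\subseteq I_{i,q}\subseteq D_{i,q}$ and
$U_{i,q}\cap D_{i,q}=0$.
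\item[\textup{(ii)}] If $q<l$ and $0\le g\le l-q$, then
$\partial^g(U_{i,l}+I_{i,l})\subseteq I_{i,q}$.
\item[\textup{(iii)}] If $i\ne j$, then
$U_{i,q}+I_{i,q}\subseteq(B_j)^{q+1}\subseteq D_{j,q}$.
\item[\textup{(iv)}] If $e\notin L_i$, then each of the operations
$X\mapsto X^0$ and $X\mapsto X^1$, applied degree by degree, takes $I_{i,q}$ and
$D_{i,q}$ to the corresponding ideals of the pair $(\pi A_i,\pi B_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is read off from the monomials. In (ii), after $g$ contractions a
monomial retains at least $\alpha_i-s+q$ factors from $A_i$ and at least
$\alpha_i-s+l+q>k_{i,q}$ factors from $L_i$. For (iii), choose a basis of $A_i$
containing $s+1$ vectors of $B_j$. Any $\alpha_i-s+q$ of its members include
$q+1$ of these, so $(A_i)^{\alpha_i-s+q}\subseteq(B_j)^{q+1}$. For (iv), use a
basis containing $e$ and the bases of $A_i,B_i$. Whether a monomial belongs to
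either ideal does not depend on whether it contains $e$.
\end{proof}

\section{A descent principle for exterior subspaces}\label{sec:descent}

Fix a nonempty set $J\subseteq\{0,\dots,s\}$, positive numbers $\lambda_q$
$(q\in J)$, and integers $\sigma_q$ $(q\in J)$ such that
\begin{equation}\label{eq:shifts}
 1\le\sigma_l-\sigma_q\le l-q+1\qquad(q<l).
\end{equation}
A \emph{layer of level $\kappa\in\mathbb Z$} is a tuple $X=(X_q)_{q\in J}$ of
subspaces $X_q\subseteq\Lambda^{\kappa+\sigma_q}V$. Sums, inclusions and the
operations $X^0,X^1$ are taken componentwise. Define a layer $\nabla X$ of level
$\kappa+1$ by
\[
 (\nabla X)_q=V\wedge X_q+\sum_{l\in J,\ l>q}\partial^{\sigma_l-\sigma_q-1}X_l.
\]
A \emph{tower} on $V$ consists of layers $M_\kappa\subseteq K_\kappa$ of every
level $\kappa$, such that $\nabla K_\kappa\subseteq M_{\kappa+1}$. The
\emph{capacity} of level $\kappa$ is
\[
 Z_\kappa=\sum_{q\in J}\lambda_q\dim(K_{\kappa,q}/M_{\kappa,q}).
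\]

Fix also an integer $h\ge0$. A \emph{demand} is a nonnegative function
$\phi(N,\kappa)$ of integers $N\ge h$ and $\kappa$ satisfying Pascal's rule
\[
 \phi(N,\kappa)=\phi(N-1,\kappa)+\phi(N-1,\kappa-1)\qquad(N>h).
\]
A \emph{loading} of a tower in dimension $N\ge h$ assigns a level to each member
of a finite list of demands, in such a way that every occupied level $\kappa$
satisfies
\begin{equation}\label{eq:load}
 Z_\kappa>0,\qquad
 Z_\kappa\ge\sum_{\phi\text{ at level }\kappa}\phi(N,\kappa).
\end{equation}

\begin{lemma}\label{lem:step}
Consider a loaded tower on $V$, where $N=\dim V>h$. For generic $e$ and
$V=W\oplus\F e$, there is a tower $(M'_\kappa,K'_\kappa)$ on $W$, loaded with the
same demands, such that the level of each demand drops by $0$ or $1$ and
\begin{equation}\label{eq:between}
 M^0_\kappa\subseteq M'_\kappa\subseteq K'_\kappa\subseteq K^1_{\kappa+1}
 \qquad(\kappa\in\mathbb Z).
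\end{equation}
\end{lemma}

\begin{proof}
Choose $e$ so that Lemma~\ref{lem:split}(iv) holds for the finitely many nonzero
components of the tower. Define the layer
$Q_\kappa=K_\kappa^0+\nabla(K_\kappa^1)$ of level $\kappa$ on $W$. By
Lemma~\ref{lem:split}(ii) and (iii),
\begin{equation}\label{eq:chain}
 M_\kappa^0\subseteq K_\kappa^0\subseteq Q_\kappa
 \subseteq M^1_{\kappa+1}\subseteq K^1_{\kappa+1}.
\end{equation}

We claim that $\nabla Q_\kappa\subseteq M^0_{\kappa+1}$. The inclusion
$\nabla(K^0_\kappa)\subseteq M^0_{\kappa+1}$ follows from
Lemma~\ref{lem:split}(ii). The $q$th component of $\nabla\nabla(K^1_\kappa)$ is a
sum of spaces of three kinds, and for these we have
\begin{align*}
 W\wedge\bigl(\nabla(K^1_\kappa)\bigr)_q
 &\subseteq W\wedge M^1_{\kappa+1,q}\subseteq M^0_{\kappa+1,q},\\
 \partial^{\sigma_l-\sigma_q-1}(W\wedge K^1_{\kappa,l})
 &\subseteq\partial^{\sigma_l-\sigma_q-1}(K^0_{\kappa,l})
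 \subseteq M^0_{\kappa+1,q}&&(l>q),\\
 \partial^{\sigma_l-\sigma_q-2}(K^1_{\kappa,l})
 &\subseteq(\partial^{\sigma_l-\sigma_q-1}K_{\kappa,l})^0
 \subseteq M^0_{\kappa+1,q}&&(\sigma_l\ge\sigma_q+2).
\end{align*}
The first two lines use Lemma~\ref{lem:split}(iv), and the third uses (ii) and
(iii). This proves the claim.

For an arbitrary function $\eps:\mathbb Z\to\{0,1\}$, put
\[
 M'_\kappa=\begin{cases}M^0_\kappa,&\eps(\kappa)=0,\\
                        Q_\kappa,&\eps(\kappa)=1,\end{cases}
 \qquad
 K'_\kappa=\begin{cases}Q_\kappa,&\eps(\kappa+1)=0,\\
                        K^1_{\kappa+1},&\eps(\kappa+1)=1.\end{cases}
\]
Then~\eqref{eq:between} holds. The inclusion
$\nabla K'_\kappa\subseteq M'_{\kappa+1}$ is the claim if $\eps(\kappa+1)=0$, and
follows from the definition of $Q_{\kappa+1}$ otherwise. So we have a tower.

By Lemma~\ref{lem:split}(i), $Z_\kappa=Z_\kappa^0+Z_\kappa^1$, where
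$Z^\eps_\kappa$ is computed from $K_\kappa^\eps/M_\kappa^\eps$. Let $\Phi$ be the
sum of the demands at an occupied level $\kappa$. Then
\[
 Z_\kappa^0+Z_\kappa^1\ge\Phi(N-1,\kappa)+\Phi(N-1,\kappa-1),
\]
and the left side is positive. Hence some $\eps\in\{0,1\}$ has
$Z_\kappa^\eps>0$ and $Z_\kappa^\eps\ge\Phi(N-1,\kappa-\eps)$. Take this value as
$\eps(\kappa)$ and move these demands to level $\kappa-\eps(\kappa)$. At
unoccupied levels choose $\eps$ arbitrarily. By~\eqref{eq:chain}, the new capacity
of level $\kappa$ is at least the sum of $Z^{\eps(\mu)}_\mu$ over all $\mu$ with
$\mu-\eps(\mu)=\kappa$. Thus~\eqref{eq:load} is preserved.
\end{proof}

\begin{theorem}\label{thm:descent}
Let $h\le\min_in_i$. For $1\le i\le m$ and $q\in J$, let $\phi_{i,q}$ be a demand
with
\[
 \phi_{i,q}(n_i,k_{i,q}-\sigma_q)\le\lambda_qH_{i,q}.
\]
Then some tower in dimension $h$ can be loaded with all the $\phi_{i,q}$. If
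$h=0$, then there is $l\in J$ such that
\begin{equation}\label{eq:bottom}
 \sum_{i,q}\phi_{i,q}(0,-\sigma_l)\le\lambda_l.
\end{equation}
\end{theorem}

\begin{proof}
Call a tower \emph{adapted} to the $i$th pair if
\[
 I_{i,q}\cap\Lambda^{\kappa+\sigma_q}V\subseteq M_{\kappa,q}
 \subseteq K_{\kappa,q}\subseteq D_{i,q}
 \qquad\text{for all }\kappa,q.
\]
Start with $M_{\kappa,q}=K_{\kappa,q}=\sum_i(I_{i,q}\cap\Lambda^{\kappa+\sigma_q}V)$
and no demands. By Lemma~\ref{lem:ideals} and~\eqref{eq:shifts}, this is a tower
adapted to every pair. We alternate two operations, keeping the tower adapted to
all pairs that have not yet been removed.

\smallskip
\noindent\emph{Removing a pair with $L_i=V$.}
For each $q\in J$, add $U_{i,q}$ to $K_{\kappa,q}$, where
$\kappa=k_{i,q}-\sigma_q$, and place $\phi_{i,q}$ at that level. We still have a
tower, by Lemma~\ref{lem:ideals}(i) and (ii) and the lower inclusion above. It is
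adapted to the remaining pairs by Lemma~\ref{lem:ideals}(iii). The old space
$K_{\kappa,q}$ lies in $D_{i,q}$ and therefore meets $U_{i,q}$ trivially. So the
capacity grows by $\lambda_qH_{i,q}>0$, and~\eqref{eq:load} holds.

\smallskip
\noindent\emph{Lowering the dimension.}
If $\dim V>h$ and every remaining $L_i$ is a proper subspace, apply
Lemma~\ref{lem:step} with $e$ outside all of them. The projected pairs have the
same dimensions and satisfy the same intersection conditions. The new tower is
adapted to them by~\eqref{eq:between} and Lemma~\ref{lem:ideals}(iv).

\smallskip
The process ends in dimension $h$ with all pairs removed. Now let $h=0$. At the
end, only the levels $-\sigma_l$ $(l\in J)$ can have positive capacity, and the
capacity of $-\sigma_l$ is at most $\lambda_l$. To prove~\eqref{eq:bottom}, it is
enough to show that only one level is occupied.

Suppose that $-\sigma_l<-\sigma_q$ are both occupied. Every demand starts at a
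level $k_{i,l'}-\sigma_{l'}\ge-\sigma_q$, by~\eqref{eq:shifts} and
$k_{i,l'}\ge2l'+1$. Levels drop by at most one at a time, so at some stage the
level $\kappa=-\sigma_q-1$ is occupied. At that stage $K_{\kappa,l'}\ne0$ for
some $l'$. This space has degree $\sigma_{l'}-\sigma_q-1$, so $l'>q$, and
\[
 M_{-\sigma_q,q}\supseteq\partial^{\sigma_{l'}-\sigma_q-1}K_{\kappa,l'}=\F.
\]
By~\eqref{eq:between}, the equality $M_{-\sigma_q,q}=\F$ persists to the end. The
final capacity of level $-\sigma_q$ is then zero, a contradiction.
\end{proof}

We call a tower \emph{simple} if $J=\{q\}$, $\sigma_q=0$ and $\lambda_q=1$. Its
levels are then exterior degrees.

\section{Proof of the inequalities}\label{sec:main}

We first prove~(B). We then derive two quadratic inequalities, one comparing
different values of $q$ and one comparing different sizes, and combine them to
obtain~(A).

\subsection{The nonlinear inequality}

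\begin{proposition}\label{prop:nonlinear}
Let $h\in\{1,2\}$. Consider either the triples
$(N_i,\kappa_i,H_i)=(n_i,k_{i,q},H_{i,q})$ for a fixed $q$, or the triples
$(N,\kappa,Z_\kappa)$ given by the levels of positive capacity of a simple tower
in dimension $N\ge h$. In both cases there is a probability vector
$(u_0,\dots,u_h)$ such that
\[
 \sum_iH_i\max_{0\le x\le h}\frac{u_x}{\binom hx\binom{N_i-h}{\kappa_i-x}}\le1.
\]
\end{proposition}

\begin{proof}
We may assume that there is at least one triple. Choose numbers $y_{i,x}\ge0$ for
which the demands
\[
 \phi_i(N,\kappa)=\sum_{x=0}^hy_{i,x}\binom hx\binom{N-h}{\kappa-x}
\]
satisfy $\phi_i(N_i,\kappa_i)\le H_i$. By Theorem~\ref{thm:descent} in the first
case, and by repeated use of Lemma~\ref{lem:step} in the second, they can be
loaded on a simple tower in dimension $h$. When $\dim V\le2$, every nonzero
$X\subseteq\Lambda^\kappa V$ satisfies $V\wedge X=\Lambda^{\kappa+1}V$. Hence only
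one level $x$ has positive capacity, and this capacity is at most $\binom hx$.
It follows that $\sum_iy_{i,x}\le1$ for this $x$.

The vectors $(\sum_iy_{i,x})_{0\le x\le h}$ obtained from all admissible choices
thus form a convex set that misses $(1,\infty)^{h+1}$. A separating hyperplane
gives a probability vector $u$ with $\sum_{i,x}u_xy_{i,x}\le1$ for every choice.
Taking the supremum over the choices proves the proposition.
\end{proof}

The first case with $h=2$ is part~(B). In particular, \eqref{eq:HW} holds. The
second case with $h=1$ shows that for every simple tower in dimension $N\ge1$
there is $u\in[0,1]$ with
\begin{equation}\label{eq:tower}
 \sum_\kappa\frac{Z_\kappa}{\binom N\kappa}
 \Bigl(1+\Bigl|\frac\kappa N-u\Bigr|\Bigr)\le1,
\end{equation}
because $\max\{u/\tau,(1-u)/(1-\tau)\}\ge1+|\tau-u|$ for $0\le\tau\le1$.

\subsection{Two quadratic inequalities}

\begin{proposition}\label{prop:types}
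Assign to each pair a label $q_i\in\{0,\dots,s\}$. Fix $1\le c\le s$, and put
$\sigma_q=q$ for $q<c$ and $\sigma_q=q+1$ for $q\ge c$. Define
\[
 v_{i,q}=H_{i,q}\Big/\binom{n_i}{k_{i,q}+\sigma_{q_i}-\sigma_q}.
\]
Then every positive probability vector $(p_i)$ satisfies
\[
 \sum_{i,j}\sqrt{p_ip_j\,v_{i,q_j}v_{j,q_i}}\le1.
\]
\end{proposition}

\begin{proof}
The lower index of the binomial coefficient lies between $k_{i,q}$ and
$k_{i,q_i}$, so $0<v_{i,q}<\infty$. Let $J$ be the set of labels in use. The
matrix with entries $\sum_{i:q_i=l}v_{i,q}$ $(l,q\in J)$ is positive. Let
$\lambda$ be a positive eigenvector, with eigenvalue $\rho$. Apply
Theorem~\ref{thm:descent} with $h=0$ and
\[
 \phi_{i,q}(N,\kappa)=\lambda_qv_{i,q}\binom N{\kappa+\sigma_{q_i}}.
\]
Inequality~\eqref{eq:bottom} reads $\rho\lambda_l\le\lambda_l$, so $\rho\le1$.
Put $\Pi_l=\sum_{i:q_i=l}p_i$ and
\[
 x_{ij}=p_jv_{i,q_j}\frac{\lambda_{q_j}\Pi_{q_i}}{\lambda_{q_i}\Pi_{q_j}}.
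\]
Then $\sum_{i,j}x_{ij}=\rho\sum_l\Pi_l=\rho$. The sum in the proposition is
$\sum_{i,j}\sqrt{x_{ij}x_{ji}}$, which is at most $\sum_{i,j}x_{ij}$.
\end{proof}

\begin{proposition}\label{prop:sizes}
Fix $q$, an integer $1\le h\le\min_in_i$, and a $1$-Lipschitz function
$\psi:[0,1]\to[0,1]$. Let $Y_i$ be the number of points that a uniformly random
$k_{i,q}$-subset of an $n_i$-set has in a fixed $h$-subset, and put
$\mu_i=\mathbb E\,\psi(Y_i/h)$. If $0\le\omega_i\le w_{i,q}$, then
\[
 \sum_i\omega_i+\frac14\sum_{i,j}\omega_i\omega_j|\mu_i-\mu_j|\le1.
\]
\end{proposition}

\begin{proof}
Put $\gamma_i=\sum_j\omega_j\operatorname{sgn}(\mu_i-\mu_j)$. Then
$|\gamma_i|\le1$ by~\eqref{eq:HW}, and
\[
 \sum_i\omega_i\gamma_i=0,\qquad
 \sum_i\omega_i\gamma_i\mu_i=\frac12\sum_{i,j}\omega_i\omega_j|\mu_i-\mu_j|.
\]
Define
\[
 f_i(x)=\omega_i\Bigl(1+\frac{\gamma_i}2\bigl(\mu_i-\psi(x/h)\bigr)\Bigr)
 \ge\frac{\omega_i}2,\qquad
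 \phi_i(N,\kappa)=\sum_{x=0}^hf_i(x)\binom hx\binom{N-h}{\kappa-x}.
\]
Since $\mathbb Ef_i(Y_i)=\omega_i$, we have
$\phi_i(n_i,k_{i,q})=\omega_i\binom{n_i}{k_{i,q}}\le H_{i,q}$. By
Theorem~\ref{thm:descent}, these demands can be loaded on a simple tower in
dimension $h$, say at levels $x_i$. Now~\eqref{eq:load} and~\eqref{eq:tower} give
\begin{align*}
 1&\ge\sum_if_i(x_i)\bigl(1+|x_i/h-u|\bigr)\\
 &\ge\sum_i\omega_i+\frac12\sum_i\omega_i\gamma_i\mu_i
  +\frac12\sum_i\omega_i
  \Bigl(|x_i/h-u|-\gamma_i\bigl(\psi(x_i/h)-\psi(u)\bigr)\Bigr).
\end{align*}
Every term of the last sum is nonnegative, since $\psi$ is $1$-Lipschitz.
\end{proof}

\subsection{Comparison of the weights}

Put $d=s+1$. For $a,b\ge d$ and $n=a+b$, define
\[
 \theta=\frac{a-d}{n-2d},\qquad q^*=\min\{s,\lfloor d\theta\rfloor\},
\]
with $\theta=1/2$ when $n=2d$. For $1\le c\le s$, we have $q^*<c$ if and only if
$\theta<c/d$. We shall use the fact that $w_q(a,b)$ is the probability that a
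random $(a-s+2q)$-subset of a disjoint union $A\cup B$, with $|A|=a$ and $|B|=b$,
has at most $q$ points in $B$.

\begin{lemma}\label{lem:weights}
We have $w(a,b)=w_{q^*}(a,b)$. If $1\le c\le s$, then the smaller of the two
ratios $w_c/w_{c-1}$ and $w_{c-1}/w_c$ is at least $1-2d|\theta-c/d|$.
\end{lemma}

\begin{proof}
Put $x=a-d+2c$ and $y=n-x$. Let $Y$ count the points of $B$ in a random
$x$-subset. Deleting or adding one random point gives
\[
 w_{c-1}=\Pr(Y<c)+\frac cx\Pr(Y=c),\qquad
 w_c=\Pr(Y<c)+\frac{d-c}y\Pr(Y=c).
\]
Hence $w_c/w_{c-1}$ lies between $1$ and $(d-c)x/(cy)$. Both assertions now follow
from
\[
 (d-c)x-cy=d(n-2d)(\theta-c/d),\qquad \max\{(d-c)x,cy\}\ge n/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:asymptotic}
Let $l=q^*$ and $r=a-s$. Uniformly in $a,b\ge d$ and $0\le q\le s$,
\[
 \frac{H_q(a,b)}{\binom n{r+q+l}\,w(a,b)}
 =\frac{\binom sq}{\binom sl}\bigl(1+O_s(1/n)\bigr).
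\]
\end{lemma}

\begin{proof}
In the sum defining $H_q$, each term is at most $s^2/((a-s)(b-s))=O_s(1/n)$ times
the preceding one. So $H_q=\binom a{s-q}\binom bq(1+O_s(1/n))$. Up to a factor
$1+O_s(1/n)$, the left side of the lemma is therefore
\[
 \frac{\binom sq}{\binom sl}\cdot
 \frac{(r+l)!\,(r+q+l)!}{(r+q)!\,(r+2l)!}\cdot
 \frac{(b-l)!\,(b+s-q-l)!}{(b-q)!\,(b+s-2l)!}.
\]
The middle factor is $1$ if $l=0$. If $l\ge1$, then $\theta\ge1/d$, so $a\ge n/d$
and this factor is $1+O_s(1/n)$. Similarly, the last factor is $1$ if $l=s$, and
is $1+O_s(1/n)$ otherwise.
\end{proof}

\subsection{The anticode inequality}

\begin{proof}[Proof of part \textup{(A)}]
Let $\theta_i$, $q_i$ and $w_i$ be the values of $\theta$, $q^*$ and $w$ for the
$i$th pair. Assume that $S=\sum_iw_i\ge1$. We show that all the labels $q_i$ are
equal. By~\eqref{eq:HW} this gives $S=1$, which proves~(A). It also shows that
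equality in~(A) forces equality in~\eqref{eq:HW} for some $q$.

There is nothing to prove for $s=0$, so let $s\ge1$. Put $p_i=w_i/S$. For a fixed
$c\in\{1,\dots,s\}$, put
\[
 R_{ij}=\frac{v_{i,q_j}v_{j,q_i}}{w_iw_j}.
\]
Proposition~\ref{prop:types} says that $S\sum_{i,j}p_ip_j\sqrt{R_{ij}}\le1$. Since
$\sqrt R\ge1+\frac12\log R$, we obtain
\begin{equation}\label{eq:log}
 \sum_{i,j}p_ip_j\log R_{ij}\le0.
\end{equation}
If $q_i=q_j$, then $R_{ij}=1$. If $q_i=c-1$ and $q_j=c$, then
\begin{equation}\label{eq:adjacent}
 R_{ij}=\frac{H_{i,c}}{H_{i,c-1}}\Big/\frac{H_{j,c}}{H_{j,c-1}}.
\end{equation}
For $s=1$, the labels $q_i=0$ and $q_j=1$ mean that $\alpha_i<\beta_i$ and
$\alpha_j\ge\beta_j$. Then $R_{ij}=\beta_i\alpha_j/(\alpha_i\beta_j)>1$, so
\eqref{eq:log} forces all labels to agree. This settles $s=1$ for all sizes.

Now let $s\ge2$ and put $\eps_i=1/n_i$. Below, $C$ denotes positive constants
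depending only on $s$. We choose a large number $\Gamma$ in terms of $s$, and then
take $n_0\ge\Gamma$ large in terms of $s$ and $\Gamma$. Say that $c$
\emph{separates} $(i,j)$ if $q_i<c\le q_j$, that is, if
$\theta_i<c/d\le\theta_j$. With sums over the pairs $(i,j)$ separated by $c$, put
\[
 G_c=\sum p_ip_j(\theta_j-\theta_i),\qquad
 \Delta_c=\sum p_ip_j|\eps_i-\eps_j|,\qquad
 E_c=\sum p_ip_j(\eps_i+\eps_j).
\]
Let $G=\sum_{c=1}^sG_c$. We must show that $G=0$.

\smallskip
\noindent\emph{Step 1: for every $c$,}
\begin{equation}\label{eq:step1}
 G_c\le C\Delta_c+C\sum_{c'\ne c}E_{c'}.
\end{equation}
Suppose that $q_i<q_j$ and that $c$ does not separate $(i,j)$. Then some $c'\ne c$
does, and Lemma~\ref{lem:asymptotic} gives $\log R_{ij}\ge-C(\eps_i+\eps_j)$. In
view of~\eqref{eq:log}, it remains to prove that
\begin{equation}\label{eq:separated}
 \log R_{ij}\ge\theta_j-\theta_i-C|\eps_i-\eps_j|
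 \qquad\text{if $c$ separates $(i,j)$.}
\end{equation}

With $\eps=1/n$ we have $a\eps=\theta(1-2d\eps)+d\eps$. Hence $\eps^sH_q(a,b)$ is
a polynomial in $(\theta,\eps)$, equal to $\theta^{s-q}(1-\theta)^q/((s-q)!\,q!)$
at $\eps=0$. So $g=\log(H_c/H_{c-1})$ is a smooth function of $(\theta,\eps)$ near
$(c/d,0)$, and $\partial_\theta g\le-4$ at that point. Fix $0<\delta_0<1/d$,
depending only on $s$, such that $\partial_\theta g\le-1$ and
$|\partial_\eps g|\le C$ whenever $|\theta-c/d|\le\delta_0$ and
$0\le\eps\le\delta_0$. If $\theta_j-\theta_i<\delta_0$, then $q_i=c-1$ and
$q_j=c$, and~\eqref{eq:separated} follows from~\eqref{eq:adjacent}.

Suppose instead that $\theta_j-\theta_i\ge\delta_0$. Compared with the binomial
coefficient in Lemma~\ref{lem:asymptotic}, the lower index is smaller by one in
$v_{i,q_j}$ and larger by one in $v_{j,q_i}$. Consequently
\[
 R_{ij}=\frac{1-\tau_i}{\tau_i}\cdot\frac{\tau_j}{1-\tau_j}
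 \bigl(1+O_s(\eps_i+\eps_j)\bigr),
\]
where
\[
 \tau_i=\frac{\alpha_i-s+q_i+q_j}{n_i+1}=\theta_i+O_s(\eps_i),\qquad
 \tau_j=\frac{\alpha_j-s+q_i+q_j+1}{n_j+1}=\theta_j+O_s(\eps_j).
\]
The function $\log(\tau/(1-\tau))$ has derivative at least $4$ on $(0,1)$. Thus
$\log R_{ij}\ge\theta_j-\theta_i$ for large $n_0$, and~\eqref{eq:separated} holds
again.

\smallskip
\noindent\emph{Step 2: for every $c$,}
\begin{equation}\label{eq:step2}
 \Delta_c\le CG/\Gamma.
\end{equation}
If $q_i\ne q_j$, then $1-w_{i,q_j}/w_i\le2d|\theta_i-\theta_j|$. For consecutive
labels this follows from Lemma~\ref{lem:weights}, and otherwise
$|\theta_i-\theta_j|\ge1/d$. Averaging over $j$ with weights $p_j$, we find $q$
such that
\[
 \eta:=\sum_ip_i(1-w_{i,q}/w_i)\le4dG.
\]
Apply Proposition~\ref{prop:sizes} with $\omega_i=p_iw_{i,q}/w_i$, with
$\psi(\tau)=\max\{\tau-c/d,0\}$, and with a multiple $h$ of $d$ to be chosen. We
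have $\omega_i\le p_i$, $\sum_i\omega_i=1-\eta$ and
$\sum_{i,j}(p_ip_j-\omega_i\omega_j)\le2\eta$. Therefore
\begin{equation}\label{eq:mu}
 \sum_{i,j}p_ip_j|\mu_i-\mu_j|\le6\eta\le24dG.
\end{equation}

Here $\mu_i=F(k_{i,q}/n_i,\eps_i)$, where
\[
 F(\tau,\eps)=\sum_{x=0}^h\psi(x/h)\binom hx
 \frac{\prod_{\ell=0}^{x-1}(\tau-\ell\eps)\prod_{\ell=0}^{h-x-1}(1-\tau-\ell\eps)}
      {\prod_{\ell=0}^{h-1}(1-\ell\eps)}.
\]
The function $F(\tau,0)$ is the Bernstein polynomial of $\psi$. Termwise
differentiation at $\eps=0$ gives $0\le\partial_\tau F\le1$ and, with $x_0=ch/d$,
\[
 \partial_\eps F=-\frac{\tau(1-\tau)}2\,\partial_\tau^2F
 =-\frac{h-1}2\binom{h-2}{x_0-1}\tau^{x_0}(1-\tau)^{h-x_0}.
\]
At $\tau=c/d$ this tends to $-\infty$ as $h\to\infty$, by Stirling's formula.
Since $k_{i,q}/n_i=\theta_i+(2q+1-2d\theta_i)\eps_i$, we may write
$\mu_i=\widetilde F(\theta_i,\eps_i)$ with $\widetilde F$ smooth near $(c/d,0)$.
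At that point $|\partial_\theta\widetilde F|\le1$ and
$\partial_\eps\widetilde F\le\partial_\eps F+2d$. Choose $h$, and then $\delta>0$,
depending only on $s$ and $\Gamma$, so that for all $c$ and $q$
\[
 |\partial_\theta\widetilde F|\le2,\qquad \partial_\eps\widetilde F\le-\Gamma
 \qquad(|\theta-c/d|\le\delta,\ 0\le\eps\le\delta).
\]
Take $n_0\ge\max\{h,\Gamma/\delta\}$. If $c$ separates $(i,j)$, then
\[
 \Gamma|\eps_i-\eps_j|\le|\mu_i-\mu_j|+2(\theta_j-\theta_i).
\]
Indeed, for $\theta_j-\theta_i<\delta$ this follows from the derivative bounds,
and otherwise the left side is at most $\Gamma/n_0\le\delta$. Summing and
using~\eqref{eq:mu} proves~\eqref{eq:step2}.

\smallskip
\noindent\emph{Step 3: conclusion.}
If $c$ separates $(i,j)$, then $c/d-\theta_i$ is a positive multiple of
$1/(d(n_i-2d))$. Hence $\eps_i\le d(\theta_j-\theta_i)$, and
\begin{equation}\label{eq:lattice}
 E_c\le2dG_c+\Delta_c.
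\end{equation}
Let $\theta^*$ be a median of the $\theta_i$ with respect to the weights $p_i$. If
$\theta^*\le c/d-1/(2d)$ and $\Pi=\sum_{j:q_j\ge c}p_j$, then $G_c\ge\Pi/(4d)$ and
$E_c\le2\Pi/n_0$. The case $\theta^*\ge c/d+1/(2d)$ is symmetric. So there is
$c_0$ such that
\[
 E_c\le8dG_c/n_0\le CG/\Gamma\qquad(c\ne c_0).
\]
Now \eqref{eq:step1} and \eqref{eq:step2} give $G_{c_0}\le CG/\Gamma$, and
then~\eqref{eq:lattice} gives $E_{c_0}\le CG/\Gamma$. Applying~\eqref{eq:step1}
for every $c$ and summing, we obtain $G\le CG/\Gamma$. If $\Gamma$ is larger than
this last constant, then $G=0$.
\end{proof}

\section{Equality and optimality}\label{sec:equality}

\subsection{The extremal systems}

\begin{lemma}\label{lem:rigid}
Let $0<k<n$. For $1\le\mu\le\binom nk$, let $x_\mu\in\Lambda^kV$ and
$y_\mu\in\Lambda^{n-k}V$ be decomposable, and suppose that
$x_\mu\wedge y_\nu\ne0$ if and only if $\mu=\nu$. Then the $n$-dimensional
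subspaces $L_\mu$ represented by $x_\mu\wedge y_\mu$ all coincide.
\end{lemma}

\begin{proof}
For a linear map $\pi:V\to\F^n$, put
$\delta_\mu(\pi)=\pi(x_\mu\wedge y_\mu)\in\Lambda^n\F^n=\F$. When all these scalars
are nonzero, the $\pi x_\mu$ and the $\pi y_\mu/\delta_\mu(\pi)$ are dual bases
for the wedge pairing. Hence the tensor
\begin{equation}\label{eq:tensor}
 \sum_\mu\frac{\pi x_\mu\otimes\pi y_\mu}{\delta_\mu(\pi)}
\end{equation}
does not depend on $\pi$.

Put $L=L_1$ and $I=\{\mu:L_\mu=L\}$. Rescale so that $x_\mu\wedge y_\mu$ equals a
fixed generator $\Omega$ of $\Lambda^nL$ for all $\mu\in I$. Take a nonzero
$e\in L$ outside every $L_\mu$ with $\mu\notin I$. Choose $\pi_0$ injective on
each of those subspaces and with $L\cap\ker\pi_0=\F e$, and choose $\pi_1$
injective on $L$. Substitute $\pi=\pi_0+z\pi_1$ in~\eqref{eq:tensor}, multiply by
the nonzero polynomial $\delta_1(\pi)$, and set $z=0$. This gives
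$\sum_{\mu\in I}\pi_0x_\mu\otimes\pi_0y_\mu=0$. On the exterior algebra of $L$,
the map $\pi_0$ has the same kernel as multiplication by $e$. Therefore
\[
 \sum_{\mu\in I}(e\wedge x_\mu)\otimes(e\wedge y_\mu)=0.
\]
This identity is polynomial in $e$, so it holds for every $e\in L$.

Define an endomorphism of $\Lambda^kL$ by
$\Theta x=\sum_{\mu\in I}\frac{x\wedge y_\mu}\Omega\,x_\mu$. The identity shows
that $e\wedge\Theta(e\wedge x')=0$ for all $e\in L$ and $x'\in\Lambda^{k-1}L$.
Thus $\Theta(e_1\wedge\dots\wedge e_k)$ is annihilated by each $e_i$, so every
nonzero decomposable element is an eigenvector. Two basis monomials differing in
one factor have a decomposable sum, and hence the same eigenvalue. It follows that
$\Theta$ is a scalar. Since $\Theta x_1=x_1$, it is the identity, and so
$|I|\ge\binom nk$.
\end{proof}

\begin{proof}[Proof of part \textup{(C)}]
By the proof of~(A), we may assume that $\sum_iw_q(\alpha_i,\beta_i)=1$. Call
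such a system \emph{extremal}. Every maximum in~\eqref{eq:B} then equals $1$, so
$P_{i,x}=u_x$ for all $i$ and $x$. The relations
\[
 \frac{k_i}{n_i}=u_2+\frac{u_1}2,\qquad
 u_1=2\,\frac{k_i}{n_i}\Bigl(1-\frac{k_i}{n_i}\Bigr)\frac{n_i}{n_i-1}
\]
determine $k_i$ and $n_i$. We may therefore write $\alpha,\beta,k,n$ without
indices. Put $L_i=A_i+B_i$.

Let $m=2$, so that $w_q(\alpha,\beta)=1/2$. The number $w_q(a,b)$ is the
probability that, in a random ordering of $A\cup B$, at most $s-q$ points of $A$
follow the $(q+1)$st point of $B$. Inserting a new point of either kind cannot
create this event, and destroys it with positive probability. So $w_q$ is strictly
decreasing in each variable. By symmetry $w_q(s+1,s+1)=1/2$. Hence
$\alpha=\beta=s+1$, and the cross-intersection conditions give
$(A_2,B_2)=(B_1,A_1)$. From now on let $m\ge3$.

\smallskip
\noindent\emph{Step 1: the $L_i$ coincide when $t=0$.}
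Match each monomial spanning $U_{i,q}$ with the complementary monomial in the
basis of $L_i$. This gives $mH_q(\alpha,\beta)=\binom nk$ matched pairs
$(x_\mu,y_\mu)$. For pairs coming from the same $i$, the product
$x_\mu\wedge y_\nu$ is nonzero exactly when $\mu=\nu$. If $x_\mu$ comes from $i$
and $y_\nu$ from $j\ne i$, then $x_\mu\in(B_j)^{q+1}$ and
$y_\nu\in(B_j)^{\beta-q}$, so their product is zero. Lemma~\ref{lem:rigid} applies.

\smallskip
\noindent\emph{Step 2: the $L_i$ coincide for every $t$.}
Choose $W$ as in~\eqref{eq:section}, including also all $A_i\cap L_j$ and
$B_i\cap L_j$ in $\mathcal S$. Step~1, applied to the sections, gives
$A_i\cap W\subseteq L_j$. Thus $\dim(A_i\cap L_j\cap W)=\alpha>0$, and so
$\dim(A_i\cap L_j)=\alpha+t$. Hence $A_i\subseteq L_j$, and likewise
$B_i\subseteq L_j$. Write $L$ for the common sum. Then $t'=\dim(A_i\cap B_i)$ does
not depend on $i$.

\smallskip
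\noindent\emph{Step 3: $t'=t$.}
Suppose that $t'<t$. After taking a general section of codimension $t-1$, we have
an extremal system with $t=1$ and $A_i\cap B_i=0$. By Step~2 we may assume that
$L=A_i\oplus B_i$ for all $i$. Fix $i\ne j$, and let $\rho$ be the projection onto
$A_i$ along $B_i$. For generic $f\in L^*$, Step~1 applied to the sections by
$\ker f$ gives
\[
 A_j\cap\ker f\subseteq(A_i\cap\ker f)+(B_i\cap\ker f).
\]
So $f\circ\rho$ vanishes on $A_j\cap\ker f$. It also vanishes on $A_j\cap B_i$,
which is not contained in $\ker f$. Hence it vanishes on $A_j$. As $f$ is generic,
$\rho A_j=0$, that is, $A_j\subseteq B_i$. Exchanging the roles of the two sides
gives $B_j\subseteq A_i$. Since $i\ne j$ were arbitrary, $A_j=B_i$ whenever
$i\ne j$. Then $A_1=B_2=A_3=B_1$, a contradiction.

\smallskip
\noindent\emph{Step 4: the spaces $A_i\cap B_i$ coincide.}
We now have $\dim L=\alpha+\beta+t$. The annihilators $(B_i^\perp,A_i^\perp)$ in
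$L^*$ have dimensions $\alpha,\beta$ and satisfy
\[
 \dim(B_i^\perp\cap A_j^\perp)=\dim(A_j\cap B_i)-t.
\]
They form an extremal system with threshold $0$. By Step~1, the space
$B_i^\perp+A_i^\perp=(A_i\cap B_i)^\perp$ does not depend on $i$.

These conclusions pass back from the extension field to the original field, and
from coordinate subspaces to sets.
\end{proof}

For sets and $m\ge3$, an extremal system thus has the form
\[
 A_i=T\cup C_i,\qquad B_i=T\cup(Y\setminus C_i),
\]
where $|Y|=n$ and the $C_i$ are $\alpha$-subsets of $Y$ with
$|C_i\cap C_j|<\alpha-s$ for $i\ne j$. For $q=0$, equality reads
$m\binom\alpha s=\binom n{\alpha-s}$, which says precisely that the $C_i$ form a
Steiner system $S(\alpha-s,\alpha,n)$. For $s=0$ they are all the $\alpha$-subsets
of $Y$, so the extremal set system in F\"uredi's inequality is unique for given
sizes when $m\ge3$. Equality in~(A) says that the $C_i$ attain the code--anticode
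bound. They then form a diameter perfect code in the sense of Ahlswede, Aydinian
and Khachatrian~\cite{AAK}, and conversely every such code gives equality.

\subsection{Optimality of the weights}\label{sec:optimal}

Equality in~\eqref{eq:A} is attained by Steiner systems and by the systems of their
complements. In particular it is attained for every $t$ and $s$, with arbitrarily
large $n$, by a partition of $Y$ into blocks of size $s+1$ and by the complements
of those blocks. Inequality~\eqref{eq:B} is also attained by nonuniform systems.
For $t=s=0$, take $2\le\alpha\le\alpha'\le\alpha''\le n-2$. Consider the
$\alpha$-subsets of $\{1,\dots,n\}$ containing both of $1,2$, the
$\alpha'$-subsets containing exactly one of them, and the $\alpha''$-subsets
containing neither, each paired with its complement. For every $u$, these three
classes contribute at least $u_2$, $u_1$ and $u_0$ to~\eqref{eq:B}.

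Let $m_s(a,b)$ be the largest size of a set system with $t=0$ in which all pairs
have sizes $(a,b)$. No valid weight can exceed $1/m_s(a,b)$. Graham and
Sloane~\cite{GS} proved that, for every prime power $Q\ge n=a+b$, there is a binary
code of length $n$, constant weight $a$, minimum distance at least $2s+2$ and size
at least $\binom na/Q^s$. We may take $Q<2n$. Since
$w(a,b)\ge(n/2)^s/(s!\binom na)$, it follows that
\[
 \frac1{4^ss!\,m_s(a,b)}\le w(a,b)\le\frac1{m_s(a,b)}.
\]
No such lower bound holds for $w_0$ when $s\ge1$, because
$w_0/w\le\binom{b+s}s/\binom{a+s}s$.

\medskip
\noindent\textbf{Remark.}
One might hope to use the weight $1/m_s(a,b)$ itself for all sizes. This fails
already for $s=3$. Take disjoint sets $X_1,X_2,X_3$ of sizes $4,3,3$ and three
further points $y,z,z'$, and put
\begin{align*}
 A_1&=X_1,& B_1&=X_2\cup X_3\cup\{y\},\\
 A_2&=X_2\cup\{y,z\},& B_2&=X_1\cup X_3\cup\{z'\},\\
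 A_3&=X_3\cup\{y,z'\},& B_3&=X_1\cup X_2\cup\{z\}.
\end{align*}
All cross-intersections have size $4$, and the pairs have sizes $(4,7)$, $(5,8)$
and $(5,8)$. In a system of $m$ pairs with $t=0$ and $s=3$, let a point lie in
$\xi$ of the $A_i$ and $\zeta$ of the $B_i$. Then $\xi+\zeta\le m$, and the sum of
$\xi\zeta$ over all points is at least $4m(m-1)$. For three pairs of sizes $(4,7)$,
the bound $\xi\zeta\le\frac23(\xi+\zeta)$ would give $24\le22$. For four pairs of
sizes $(5,8)$, the bound $\xi\zeta\le\frac12(3\xi+\zeta)$ would give $48\le46$.
Hence $m_3(4,7)\le2$ and $m_3(5,8)\le3$, and the example has total weight at least
$\frac12+\frac23>1$. So no single weight is optimal for all sizes at once. Whether
the anticode inequality~\eqref{eq:A} holds for all sizes when $s\ge2$ remains open.

\begin{thebibliography}{99}

\bibitem{AAK}
R.~Ahlswede, H.~K. Aydinian, and L.~H. Khachatrian,
\emph{On perfect codes and related concepts},
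Des. Codes Cryptogr. \textbf{22} (2001), 221--237.

\bibitem{AK}
R.~Ahlswede and L.~H. Khachatrian,
\emph{The complete intersection theorem for systems of finite sets},
European J. Combin. \textbf{18} (1997), 125--136.

\bibitem{Bey}
C.~Bey,
\emph{Polynomial LYM inequalities},
Combinatorica \textbf{25} (2004), 19--38.

\bibitem{Bollobas}
B.~Bollob\'as,
\emph{On generalized graphs},
Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 447--452.

\bibitem{Delsarte}
P.~Delsarte,
\emph{An algebraic approach to the association schemes of coding theory},
Philips Res. Rep. Suppl. \textbf{10} (1973).

\bibitem{EFKSS}
P.~L. Erd\H os, P.~Frankl, D.~J. Kleitman, M.~E. Saks, and L.~A. Sz\'ekely,
\emph{Sharpening the LYM inequality},
Combinatorica \textbf{12} (1992), no.~3.

\bibitem{Flanders}
H.~Flanders,
\emph{On spaces of linear transformations with bounded rank},
J. London Math. Soc. \textbf{37} (1962), 10--16.

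\bibitem{FT}
P.~Frankl and N.~Tokushige,
\emph{Extremal Problems for Finite Sets},
Student Mathematical Library, vol.~86, American Mathematical Society, 2018.

\bibitem{Furedi}
Z.~F\"uredi,
\emph{Geometrical solution of an intersection problem for two hypergraphs},
European J. Combin. \textbf{5} (1984), 133--136.

\bibitem{GS}
R.~L. Graham and N.~J.~A. Sloane,
\emph{Lower bounds for constant weight codes},
IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{Heg}
G.~Heged\"us,
\emph{On F\"uredi's conjecture},
Acta Math. Hungar. \textbf{174} (2024), 244--246.

\bibitem{HW}
Z.~Huang and S.~Wang,
\emph{F\"uredi's conjecture and a sharp strengthening},
arXiv:2609.11742, 2026.

\bibitem{Lovasz}
L.~Lov\'asz,
\emph{Flats in matroids and geometric graphs},
in \emph{Combinatorial Surveys}, Academic Press, London, 1977, 45--86.

\bibitem{SW}
A.~Scott and E.~Wilmer,
\emph{Combinatorics in the exterior algebra and the Bollob\'as Two Families
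Theorem},
J. London Math. Soc. \textbf{104} (2021), 1812--1839.

\bibitem{WLLF}
Y.~Wu, Y.~Li, L.~Lu, and L.~Feng,
\emph{Subspace variations of the weighted skew Bollob\'as theorem},
arXiv:2603.02698, 2026.

\bibitem{ZX}
Z.~Zhang and X.-G. Xia,
\emph{LYM-type inequalities for $t$EC/AUED codes},
IEEE Trans. Inform. Theory \textbf{39} (1993), 232--238.

\bibitem{Zhu}
C.~Z. Zhu,
\emph{On two set-systems with restricted cross-intersections},
European J. Combin. \textbf{16} (1995), 655--658.

\end{thebibliography}
\end{document}
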